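# A short proof of the Pinamonti–Siemssen theorem on the semiclassical Einstein equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinamonti and Siemssen proved that the semiclassical Einstein equation for a massive, conformally coupled scalar field on a flat cosmological spacetime has a unique maximal solution. We show that one explicit change of variables turns their equation into an ordinary differential equation in an $L^1$ space. Its right-hand side is locally Lipschitz, and it is affine in the field variables. Existence, uniqueness and the continuation criterion then follow from the Picard–Lindelöf theorem and Gronwall's inequality. The proof uses no perturbation series, no oscillatory integral estimates and no functional derivatives.

## 1. The theorem

We use the setting of [PS]. The metric is $a(\tau)^2(-d\tau^2+d\vec x^{\,2})$, a prime denotes $d/d\tau$, and we translate the initial time to $0$. Fix the mass $m>0$, the critical Hubble value $H_c>0$, and initial data
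$$(a_0,H_0)\in\Omega:=(0,\infty)\times(-H_c,H_c).$$

Let $H$ be a continuous function on $[0,T]$ or $[0,T)$. It determines the scale factor
$$a(\tau)=a_0\Big(1-a_0\int_0^\tau H\,ds\Big)^{-1},\qquad\text{that is,}\qquad a'=a^2H,\quad a(0)=a_0 .$$
As in [PS, Definition 4.1], we call $H$ *regular* if $|H|<H_c$ and $a_0\int_0^\tau H\,ds<1$ throughout. Equivalently, $(a,H)$ stays in $\Omega$.

For $k\in\mathbb R^3$ put
$$\kappa=\sqrt{|k|^2+m^2a_0^2}\ \ge\ ma_0,\qquad V=m^2(a^2-a_0^2).$$
The quantum state is given by the modes $\chi=\chi(\tau,k)$ that solve
$$\chi''+(\kappa^2+V)\chi=0,\qquad \chi(0)=(2\kappa)^{-1/2},\qquad \chi'(0)=i\kappa\,\chi(0).\tag{1}$$
The state enters the Einstein equation through the subtracted Wick square
$$W(\tau)=\lim_{\varepsilon\downarrow0}\int_{\mathbb R^3}\Big(|\chi|^2-\frac1{2\kappa}+\frac{V}{4\kappa^3}\Big)e^{-\varepsilon|k|}\,dk.\tag{2}$$
The semiclassical Einstein equation [PS, (1.9)], with [PS, (2.15)] inserted, is
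$$H(\tau)=H_0+\int_0^\tau\frac{g(a,H)+c\,W/a}{H_c^2-H^2}\,ds.\tag{3}$$
Here $c=30m^2/\pi$ and
$$g(a,H)=a\Big[H^4-2H_c^2H^2+960\pi^2\tilde\Lambda+15m^4\Big(2\ln\frac{e^{\gamma}m\lambda a_0}{\sqrt2\,a}-\frac{a_0^2}{a^2}\Big)\Big],$$
where $\tilde\Lambda$ is the rescaled cosmological constant, $\lambda$ is the Hadamard length scale and $\gamma$ is Euler's constant. We use only that $c$ is a real constant and that $g$ is $C^1$ on $(0,\infty)\times\mathbb R$.

A *solution* is a regular continuous function $H$ for which (3) makes sense and holds. To make sense of (3) we ask only that the limit (2) exist almost everywhere and be integrable on compact subintervals. Every regular solution in the sense of [PS] is a solution in this sense. The Friedmann constraint [PS, (1.10)] only restricts the initial data, and we treat all data in $\Omega$.

**Theorem.** *Let $(a_0,H_0)\in\Omega$.*

**(a)** *There are $T_*\in(0,\infty]$ and a solution $H$ on $[0,T_*)$ such that every solution with these initial data is a restriction of $H$. Moreover $H\in C^1$, $a\in C^2$, and the integral in (2) converges absolutely at $\varepsilon=0$.*

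**(b)** *If $T_*<\infty$, then $a\to\infty$ or $\limsup|H|=H_c$ as $\tau\uparrow T_*$.*

**(c)** *More precisely, either the proper lifetime $\int_0^{T_*}a\,d\tau$ is infinite, or $T_*<\infty$, $a$ has a finite positive limit at $T_*$, and $H$ converges to $H_c$ or to $-H_c$.*

Part (a) contains all the existence and uniqueness statements of [PS]:

- For their main theorem [PS, Theorem 3.2], take any $\tau_1\in(0,T_*)$ and let $U$ be a small closed ball about $H$ in $C[0,\tau_1]$. Regularity is an open condition, so all elements of $U$ are regular, and $H$ is the only solution in $U$.
- A solution on a closed interval $[0,\tau_1]$ must have $\tau_1<T_*$, so it extends uniquely. This is [PS, Theorem 4.2].
- The maximal solution exists and is unique [PS, Propositions 4.3 and 4.4].

Parts (b) and (c) give their conclusion that the solution continues until $a$ diverges or $H$ reaches the critical value.

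## 2. Earlier work and what is new

Pinamonti [P] proved local existence with data on a null initial surface. The theorem for data at finite time is due to Pinamonti and Siemssen [PS], and is also presented in the thesis [S]. Their proof treats $W$ as a nonlocal functional of a merely continuous $H$. It has four stages.

1. The modes are expanded in a Dyson series, and the orders $0$, $1$, $2$ and $\ge3$ of (2) are estimated separately. The first order requires an oscillatory integral, which is controlled through the exponential integral.
2. This analysis is repeated for the Gâteaux derivative of $H\mapsto W$.
3. A fixed-point theorem for retarded functionals is proved and applied.
4. Because the equation has memory, the argument is adapted once more to extend solutions. A maximal solution is then selected.

To my knowledge this is the only previous proof. Later work treats different problems. Gottschalk and Siemssen [GS] allow general coupling and solve an infinite hierarchy of moment equations by a method of Ovsyannikov type. They need moments of all orders and obtain smooth solutions. Meda, Pinamonti and Siemssen [MPS] obtain local $C^3$ solutions of the higher-order equation for general coupling, by inverting a logarithmic integral operator before applying a fixed-point argument; see also the review [M]. Neither result contains the theorem above, whose solutions are not $C^3$ when $H_0\neq0$ (Remark 1). The recent paper [GMMPS] concerns the linearization about Minkowski space.

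**What is new** is the proof. Every solution of (3) is absolutely continuous, so we may use $V''$. An exact identity, (6) below, then shows at once that the integrand of (2) is $O(\kappa^{-4})$. Using $V''$ loses no derivative, because the Einstein equation expresses $V''$ in terms of $a$, $H$ and $W$. We take the subtracted mode quantities as unknowns, and $W$ becomes a *bounded linear functional* of them. There is then no nonlocal map $H\mapsto W$ to estimate and no memory to carry along. Section 3 replaces all four stages.

Several ingredients are known. The closed linear system (4) for quadratic expressions in the modes is classical. Equivalent systems were used for this problem by Eltzner and Gottschalk [EG] and in [GS], and the idea of evolving two-point data together with the metric comes from those papers. The subtracted terms in (5) and the source $V''+3V^2$ in (6) are the first coefficients of the adiabatic, or Gelfand–Dikii [GD], expansion.

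Apart from Gronwall's inequality and basic integration theory, we use one result [D, Chapter X].

**Picard–Lindelöf theorem.** *Let $D$ be an open subset of a real Banach space $\mathcal B$. Let $\Phi:\mathbb R\times D\to\mathcal B$ be continuous, and locally Lipschitz in the second variable uniformly in the first. Then each initial value problem for $X'=\Phi(\tau,X)$ has a $C^1$ solution on an open interval of which every other solution is a restriction.*

## 3. Proof of (a) and (b)

### Step 1. A change of variables

In Steps 1 and 2, $V$ is any real function in $C^1[0,T]$ such that $V(0)=0$ and $V'$ is absolutely continuous. Equations containing $V''$ hold almost everywhere.

Put $u=|\chi|^2$ and $\mathcal E=|\chi'|^2+(\kappa^2+V)|\chi|^2$. By (1),
$$u''=2\mathcal E-4(\kappa^2+V)u,\qquad \mathcal E'=V'u,\tag{4}$$
with $u(0)=1/(2\kappa)$, $u'(0)=0$ and $\mathcal E(0)=\kappa$. Define real functions $y$ and $z$ by
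$$4\kappa^3u=2\kappa^2-V+y,\qquad 4\kappa^3\mathcal E=4\kappa^4+2\kappa^2V-\tfrac12V^2+z.\tag{5}$$
The bracket in (2) is exactly $y/(4\kappa^3)$. Multiplying (4) by $4\kappa^3$ gives
$$\begin{aligned}y''-V''&=8\kappa^4+4\kappa^2V-V^2+2z-4(\kappa^2+V)(2\kappa^2-V+y),\\ 2\kappa^2V'-VV'+z'&=V'(2\kappa^2-V+y).\end{aligned}$$
After cancellation,
$$y''+4\kappa^2y=V''+3V^2-4Vy+2z,\qquad z'=V'y,\tag{6}$$
with $y(0)=z(0)=0$ and $y'(0)=V'(0)$. The momentum now appears only in the free oscillator on the left.

We remove the free oscillation by setting $\zeta=e^{-2i\kappa\tau}(y'+2i\kappa y)$. Then
$$y=Y_\tau\zeta:=\frac{\operatorname{Im}(e^{2i\kappa\tau}\zeta)}{2\kappa},$$
and (6) becomes
$$\zeta'=e^{-2i\kappa\tau}\big(V''+3V^2-4V\,Y_\tau\zeta+2z\big),\qquad z'=V'\,Y_\tau\zeta,\qquad(\zeta,z)(0)=(V'(0),0).\tag{7}$$

### Step 2. The Wick square is a bounded linear functional

The measure $d\mu=\kappa^{-4}\,dk$ on $\mathbb R^3$ is finite, so constant functions lie in $L^1(\mu)$. Consider the real Banach space $E$ and the functional $\ell_\tau$ given by
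$$E=L^1(\mu;\mathbb C)\times L^1(\mu;\mathbb R),\qquad \ell_\tau\zeta=\frac18\int\operatorname{Im}(e^{2i\kappa\tau}\zeta)\,d\mu .$$
Multiplication by $e^{\pm2i\kappa\tau}$ is an isometry of $L^1(\mu;\mathbb C)$. It is strongly continuous in $\tau$ by dominated convergence. Since $\kappa\ge ma_0$, we obtain:

$(*)$ *The real-linear maps $e^{\pm2i\kappa\tau}$, $Y_\tau$ and $\ell_\tau$ on $L^1(\mu;\mathbb C)$ are bounded uniformly in $\tau$, and are jointly continuous in $\tau$ and their argument.*

**Lemma.** *The pair $(\zeta,z)$ built from the modes in Step 1 is the unique solution in $C([0,T];E)$ of (7), read in integrated form. The integral in (2) converges absolutely at $\varepsilon=0$, and $W(\tau)=\ell_\tau\zeta(\tau)$ for all $\tau\in[0,T]$.*

*Proof.* Let $L=2+\max_{[0,T]}(4|V|+|V'|)/(2ma_0)$. For each $k$, (7) shows that $n=|\zeta|+|z|$ satisfies
$$n(\tau)\le|V'(0)|+\int_0^T|V''+3V^2|\,ds+L\int_0^\tau n\,ds .$$
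By Gronwall's inequality, $\zeta$ and $z$ are bounded on $[0,T]\times\mathbb R^3$. They are continuous there because $\chi$ and $\chi'$ are. Dominated convergence gives $(\zeta,z)\in C([0,T];E)$, and by Fubini's theorem the integrated form of (7) holds in $E$.

The $E$-norm $d(\tau)$ of the difference of two solutions satisfies $d(\tau)\le L\int_0^\tau d\,ds$, so it vanishes.

Finally, the bracket in (2) equals
$$\frac{y}{4\kappa^3}=\frac{\operatorname{Im}(e^{2i\kappa\tau}\zeta)}{8\kappa^4}=O(\kappa^{-4}).$$
This is integrable over $\mathbb R^3$, and dominated convergence gives $W=\ell_\tau\zeta$. ∎

### Step 3. The ordinary differential equation

For $X=(a,H,\zeta,z)\in\Omega\times E$ define
$$f=\frac{g(a,H)+c\,(\ell_\tau\zeta)/a}{H_c^2-H^2},$$
$$V_0=m^2(a^2-a_0^2),\qquad V_1=2m^2a^3H,\qquad V_2=2m^2a^3(3aH^2+f).$$
Along any curve with $a'=a^2H$ and $H'=f$, these three quantities equal $V$, $V'$ and $V''$. Consider the system
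$$\begin{aligned}a'&=a^2H, &\qquad \zeta'&=e^{-2i\kappa\tau}\big(V_2+3V_0^2-4V_0\,Y_\tau\zeta+2z\big),\\ H'&=f, & z'&=V_1\,Y_\tau\zeta,\end{aligned}\tag{8}$$
with $X(0)=(a_0,\,H_0,\,2m^2a_0^3H_0,\,0)$.

Write (8) as $X'=\Phi(\tau,X)$. The map $\Phi$ contains no derivatives of $X$ and is *affine in $(\zeta,z)$*. It is built from the maps in $(*)$, the constant function $1\in L^1(\mu)$, and scalar coefficients that are $C^1$ functions of $(a,H)\in\Omega$. Hence $\Phi$ is continuous, and locally Lipschitz in $X$ uniformly in $\tau$. For the same reason, for each compact $K\subset\Omega$,
$$\|\Phi(\tau,X)\|\le C_K(1+\|X\|)\qquad\text{whenever }(a,H)\in K.\tag{9}$$
By the Picard–Lindelöf theorem, (8) has a unique maximal forward solution $X$, defined on some interval $[0,T_*)$.

**Existence.** Along $X$ we have $H\in C^1$, $a\in C^2$ and $(V_0,V_1,V_2)=(V,V',V'')$. So $(\zeta,z)$ solves (7) on every $[0,T]\subset[0,T_*)$. By the Lemma it is the pair built from the modes of this scale factor, (2) converges absolutely, and $\ell_\tau\zeta=W$. Integrating $H'=f$ gives (3).

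**Uniqueness.** Let $\tilde H$ be any solution of (3), and restrict it to a compact interval $[0,T]$ in its domain. By (3), $\tilde H$ is absolutely continuous, and hence so is $\tilde V'=2m^2\tilde a^3\tilde H$. The Lemma gives a solution $(\tilde\zeta,\tilde z)\in C([0,T];E)$ of (7) with $\tilde W=\ell_\tau\tilde\zeta$. In particular $\tilde W$ is continuous.

Put $\tilde X=(\tilde a,\tilde H,\tilde\zeta,\tilde z)$. Now (3) says that $\tilde H\in C^1$ and $\tilde H'=f(\tau,\tilde X)$, so $\tilde V''=V_2(\tau,\tilde X)$. Thus $\tilde X$ is a continuous solution of the integrated form of (8), and therefore a $C^1$ solution. It follows that $T<T_*$ and $\tilde X=X$ on $[0,T]$. This proves (a).

**Continuation.** Let $T_*<\infty$. Since $(1/a)'=-H$ is bounded, $1/a$ has a finite limit at $T_*$. If this limit is $0$, then $a\to\infty$.

Suppose instead that the limit is positive and that $\limsup|H|<H_c$. Then $(a,H)$ stays in a compact set $K\subset\Omega$. By (9) and Gronwall's inequality, $X$ and $X'$ are bounded. So $X$ converges to a point of $K\times E$ as $\tau\uparrow T_*$. Solving (8) from that point extends $X$, which contradicts maximality. This proves (b). ∎

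## 4. Proof of (c)

Let $t(\tau)=\int_0^\tau a\,ds$. If $T_*=\infty$, then $1/a\le1/a_0+H_c\tau$ gives $t\to\infty$. If $a\to\infty$, then $\ln(a/a_0)=\int_0^\tau aH\,ds\le H_c\,t$ gives the same conclusion.

In the remaining case, $T_*<\infty$ and $a$ has a finite positive limit. Then $1/a$, $V$, $V'$ and $g(a,H)$ are bounded on $[0,T_*)$. By (b), it suffices to show that $H$ converges. The polynomial $P(H)=H_c^2H-H^3/3$ is strictly increasing on $[-H_c,H_c]$, and (3) gives
$$\frac{d}{d\tau}P(H)=g(a,H)+c\,W/a .$$
So it suffices to show that $\int_0^\tau W/a\,ds$ converges as $\tau\uparrow T_*$.

Put $q=(y'-V')/(2\kappa)$ and $N=3V^2-4Vy+2z$. Then (6) reads
$$y'=2\kappa q+V',\qquad q'=-2\kappa y+\frac N{2\kappa},\qquad z'=V'y,$$
with zero initial data. For $Q=y^2+q^2+z^2$ we get
$$Q'=2V'y+qN/\kappa+2V'yz\le C(1+Q),$$
with $C$ independent of $\tau$ and $k$. Hence $y$, $q$, $z$ and $N$ are bounded on $[0,T_*)\times\mathbb R^3$. The equation for $q$ and an integration by parts give
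$$J(\tau,k):=\int_0^\tau\frac{2\kappa y}{a}\,ds=-\frac{q(\tau)}{a(\tau)}+\int_0^\tau\Big(\frac{N}{2\kappa a}-Hq\Big)ds .$$
The first expression shows that $J$ converges as $\tau\uparrow T_*$ for each $k$. The second shows that $J$ is uniformly bounded.

For $\tau<T_*$, the function $|2\kappa y|\le|\zeta|$ is bounded on $[0,\tau]\times\mathbb R^3$. So Fubini's theorem gives
$$\int_0^\tau \frac Wa\,ds=\frac18\int J(\tau,k)\,d\mu .$$
The right-hand side converges as $\tau\uparrow T_*$ by dominated convergence. ∎

## 5. Remarks

**1. The regularity $a\in C^2$ cannot be raised to $C^3$.** It is remarked in [PS] that it is very difficult to go beyond $C^2$. In fact, if $H_0\ne0$, then $a$ has no third derivative at $\tau=0$. Since $\zeta(\tau)=V'(0)+O(\tau)$ in $L^1(\mu)$,
$$W(\tau)=\frac{V'(0)}8\int\sin(2\kappa\tau)\,d\mu+O(\tau),\qquad V'(0)=2m^2a_0^3H_0\neq0 .$$
We have $\sin x\ge x/2$ on $[0,1]$, $\mu\{\kappa>r\}\le4\pi/r$ and $\int\kappa\,d\mu=\infty$. Therefore
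$$\frac1\tau\int\sin(2\kappa\tau)\,d\mu\ \ge\int_{\{2\kappa\tau\le1\}}\kappa\,d\mu-8\pi\ \longrightarrow\ \infty\qquad(\tau\downarrow0).$$
So $W$ is not differentiable at $0$. Since $c=30m^2/\pi\ne0$, (3) shows that $H'$ is not differentiable at $0$ either.

**2. Other states.** Section 5 of [PS] indicates an extension to the modes $A\chi+\bar B\bar\chi$, where $A$ and $B$ are functions of $|k|$ with $|A|^2-|B|^2=1$ and, for example, $B\in L^1\cap L^2$. Equations (4)–(6) are unchanged for these modes. Only the initial data change:
$$\zeta(0)=V'(0)+8i\kappa^3\big(|B|^2+AB\big),\qquad z(0)=8\kappa^4|B|^2 .$$
Since $|A|\le1+|B|$, this point lies in $E$ whenever $A$ and $B$ are measurable, $B\in L^2(\mathbb R^3)$ and $B/\kappa\in L^1(\mathbb R^3)$. The Theorem holds for all such states with the same proof. One replaces continuity in $k$ by measurability, and each bound uniform in $k$ by the $\mu$-integrable bound $C(1+|\zeta(0)|+|z(0)|)$.

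**3. Curvature at the endpoint.** In [PS] both kinds of endpoint are described as curvature singularities. That interpretation is not part of their numbered statements, and we do not assert it. By (c), $a\to\infty$ takes infinite proper time. When $|H|\to H_c$, equation (3) shows that the scalar curvature $R=6(H'/a+2H^2)$ is unbounded unless the numerator $g+cW/a$ tends to zero.
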